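\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oq}{O_q}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\ctG}{\widetilde{\mathcal G}}
\newcommand{\tG}{\widetilde G}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Short proofs of the PBW and centraliser theorems\\
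for the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu has shown, for any field and any $q$ that is not a root of unity, that
the Baseilhac--Kolb root vectors of the $q$-Onsager algebra give a PBW
basis in every order, that the alternating generators give twelve PBW bases
in every scalar central fibre, and that each alternating family generates a
maximal commutative subalgebra. We derive all three theorems from one
construction, the partial derivative with respect to a real root vector. No
straightening relations or $q$-shuffle identities are needed. The argument
also shows that the negative alternating subalgebra is the centraliser of
the single element $W_{-1}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The $q$-Onsager algebra $\Oq$ deforms the enveloping algebra of the Lie
algebra with which Onsager solved the planar Ising model \cite{Onsager}. It
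arose in the study of tridiagonal pairs \cite{T01} and of integrable models
with boundaries \cite{Baseilhac}. Throughout, $\F$ is an arbitrary field and
$q\in\F^\times$ is not a root of unity.

Two systems of PBW generators have been proposed for $\Oq$. The first
consists of the root vectors of Baseilhac and Kolb \cite{BK}, who proved a
PBW theorem for transcendental $q$. The second comes from the alternating
central extension $\Aq$ \cite{BS,T21}. Giving scalar values to the centre of
$\Aq$ produces a copy of $\Oq$, called a central fibre, together with four
commutative families
\[
 W^-=\{W_{-n}\}_{n\geqslant0},\quad W^+=\{W_{n+1}\}_{n\geqslant0},\quad
 G=\{G_{n+1}\}_{n\geqslant0},\quad \tG=\{\tG_{n+1}\}_{n\geqslant0}.
\]
The families of one distinguished fibre are the alternating generators of
$\Oq$. Terwilliger \cite[Conjectures~16.1, 16.2, 16.7 and~16.8]{T22} and
Baseilhac and Belliard \cite[Conjecture~1]{BB} made conjectures about these
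two systems, and Zhu \cite{Zhu} recently proved them. We give shorter proofs
of all the main results of \cite{Zhu}, in the same generality. The first
concerns root vectors.

\begin{theorem}[{\cite[Theorem~1.1]{Zhu}}]
\label{thm:root}
The Baseilhac--Kolb root vectors, taken in any total order, give a PBW basis
of $\Oq$.
\end{theorem}

As in \cite{BK,Zhu}, we pass to
$\gr\Oq\simeq U_q^+(\widehat{\mathfrak{sl}}_2)$, where it is enough to prove
either spanning or independence. Zhu proves spanning, by a double induction
based on seven families of straightening relations. We prove independence,
by differentiating a shortest linear relation with respect to a real root
vector. The derivatives are read off from the recursion that defines the
root vectors, and the order affects them only through powers of $q$.

\begin{theorem}[{\cite[Theorem~1.2]{Zhu}}]
\label{thm:alternating}
Let $H\in\{G,\tG\}$. In every $\F$-valued central fibre of $\Aq$, the set
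$W^-\cup H\cup W^+$ gives a PBW basis for each of the six orders of the
blocks $W^-,H,W^+$, with arbitrary orders inside the blocks.
\end{theorem}

The proof in \cite{Zhu} identifies the initial forms with alternating words,
using identities for Catalan elements in the $q$-shuffle algebra, and then
quotes the alternating PBW theorem of \cite{T19a}. We deduce
Theorem~\ref{thm:alternating} from the root-vector bases by a triangular
change of generators, and use none of these results. The conjecture of
Baseilhac and Belliard, on the quotients defined by their central elements
$\Delta_n$, is a consequence.

\begin{corollary}[{\cite[Corollary~1.3]{Zhu}}]
\label{cor:BB}
Suppose that $\operatorname{char}\F\neq2$, and let $\rho\in\F^\times$ and
$\delta_1,\delta_2,\ldots\in\F$. Then the blocks $W^-<G<W^+$ give a PBW
basis of $\Aq(\rho)/\langle\Delta_n-2\delta_n\mid n\geqslant1\rangle$.
\end{corollary}

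The last result contains \cite[Theorem~1.4]{Zhu}, in which the first
equality is stated for the centraliser of the whole family $W^-$.

\begin{theorem}
\label{thm:centralisers}
In every $\F$-valued central fibre of $\Aq$,
\[
 \Cent_{\Oq}(W_{-1})=\F[W_0,W_{-1},W_{-2},\ldots],\qquad
 \Cent_{\Oq}(\tG_1)=\F[\tG_1,\tG_2,\ldots].
\]
Each of $W^-,W^+,G,\tG$ generates a polynomial subalgebra that is its own
centraliser, and is therefore maximal commutative.
\end{theorem}

Differentiation reduces the second equality to the case of an element that
is linear in the real root vectors. The first equality follows from the
second by comparing leading coefficients with respect to $W_0$. The ideas of
raising the largest real index and of reducing the negative centraliser to
the imaginary one are Zhu's. The comparison of leading coefficients replaces
the operator identities, the reconstruction formula and the auxiliary
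filtration of \cite[Section~10]{Zhu}.

Our derivatives come from Lusztig's twisted coproduct, and the first of them
is his skew derivation $r_i$ \cite[Section~1.2]{Lusztig}. Separating PBW
monomials by means of the triangular shape of a coproduct is a classical
idea for convex orders; see \cite{Rosso,D98}. We prove the little that we
need about this shape. No result of \cite{Zhu} is assumed.

Section~\ref{sec:prelim} gives the definitions and the published results
that we use. In Section~\ref{sec:root}, we construct the derivatives and
prove Theorem~\ref{thm:root}. Section~\ref{sec:alternating} treats the
alternating bases, and Section~\ref{sec:centralisers} the centralisers.

\section{The \texorpdfstring{$q$}{q}-Onsager algebra and its filtration}
\label{sec:prelim}

We write $\N=\{0,1,\ldots\}$, $[n]_q=(q^n-q^{-n})/(q-q^{-1})$,
$[X,Y]=XY-YX$ and $[X,Y]_q=qXY-q^{-1}YX$. For $n\geqslant1$, the scalars
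$q^n\pm q^{-n}$ and $[n]_q$ are non-zero. A totally ordered family in an
algebra \textbf{gives a PBW basis} if the ordered monomials
$X_1\cdots X_k$, with $k\in\N$ and $X_1\leqslant\cdots\leqslant X_k$, form a
basis. A product of subspaces means the span of the products of their
elements.

\subsection{The algebra and its root vectors}

Put $\rho_0=-(q^2-q^{-2})^2$ and
$\lambda=q(q-q^{-1})^{-1}(q^2-q^{-2})^{-1}$.

\begin{definition}
The \textbf{$q$-Onsager algebra} $\Oq$ has generators $W_0,W_1$ and
relations
\begin{equation}
\label{eq:DG}
 W_i^3W_j-[3]_qW_i^2W_jW_i+[3]_qW_iW_jW_i^2-W_jW_i^3=\rho_0[W_i,W_j]
 \qquad(\{i,j\}=\{0,1\}).
\end{equation}
Its \textbf{Baseilhac--Kolb root vectors} $B_{n\delta+\alpha_0}$,
$B_{n\delta+\alpha_1}$, $B_{(n+1)\delta}$ $(n\in\N)$ are defined by
\begin{align*}
 B_{(n+1)\delta+\alpha_0}
 &=B_{(n-1)\delta+\alpha_0}+\lambda[B_\delta,B_{n\delta+\alpha_0}],\\
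 B_{(n+1)\delta+\alpha_1}
 &=B_{(n-1)\delta+\alpha_1}-\lambda[B_\delta,B_{n\delta+\alpha_1}],\\
 B_{(n+1)\delta}
 &=q^{-2}B_{n\delta+\alpha_1}W_0-W_0B_{n\delta+\alpha_1}
 +(q^{-2}-1)\sum_{\ell=0}^{n-1}
 B_{\ell\delta+\alpha_1}B_{(n-1-\ell)\delta+\alpha_1},
\end{align*}
with the initial values $B_{\alpha_0}=B_{-\delta+\alpha_1}=W_0$ and
$B_{\alpha_1}=B_{-\delta+\alpha_0}=W_1$.
\end{definition}

\subsection{The word-length filtration}

Let $F_m\subseteq\Oq$ be spanned by the products of at most $m$ generators,
with $F_{-1}=0$, and put $U=\gr\Oq=\bigoplus_mF_m/F_{m-1}$. Let
$x,y\in F_1/F_0$ be the classes of $W_0,W_1$. By
\cite[Theorem~4.4]{T17}, the algebra $U$ is presented by $x,y$ and the
$q$-Serre relations, which are \eqref{eq:DG} with right-hand side zero.

Thus $U$ has an antiautomorphism $\tau$ exchanging $x$ and $y$, and an
$\N^2$-grading with $\deg x=(1,0)$ and $\deg y=(0,1)$. The word
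\emph{homogeneous} always refers to this grading. An element $u$ of degree
$(i,j)$ has \textbf{length} $i+j$ and \textbf{charge} $d(u)=i-j$.

By induction, $B_{n\delta+\alpha_0},B_{n\delta+\alpha_1}\in F_{2n+1}$ and
$B_{n\delta}\in F_{2n}$. Denote their classes in these lengths by
$a_n,b_n$ $(n\geqslant0)$ and $c_n$ $(n\geqslant1)$. Then $a_0=x$, $b_0=y$,
and
\begin{equation}
\label{eq:recursion}
 a_{n+1}=\lambda[c_1,a_n],\qquad b_{n+1}=-\lambda[c_1,b_n],\qquad
 c_{n+1}=q^{-2}b_nx-xb_n.
\end{equation}
We call $a_n,b_n,c_n$ the \textbf{root vectors} of $U$. Their degrees are
$(n+1,n)$, $(n,n+1)$ and $(n,n)$. Damiani's root vectors are defined by
\eqref{eq:recursion} with $[2]_q^{-1}$ in place of $\lambda$, so they differ
from ours by non-zero scalars. We use the following results of
\cite[pp.~307--308]{D93}, which are recorded for our $\F$ and $q$ in
\cite[Sections~1 and~2]{T19c}.

\begin{theorem}[Damiani]
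\label{thm:Damiani}
The root vectors give a PBW basis of $U$ in the order
\[
 a_0<a_1<\cdots<c_1<c_2<\cdots<b_1<b_0.
\]
The $c_n$ commute pairwise, $\tau(c_n)=c_n$, and $\tau(a_n)=b_n$.
\end{theorem}

In particular, $C=\F[c_1,c_2,\ldots]$ is a polynomial algebra, and $\tau$
permutes Damiani's basis. The next lemma is standard; compare
\cite[Proposition~4.6]{T17} and \cite[Section~2.3]{Zhu}.

\begin{lemma}
\label{lem:lifting}
Let $X_i\in F_{m_i}$ be a family with classes $\bar X_i\in F_{m_i}/F_{m_i-1}$.
\begin{enumerate}
\item If the $\bar X_i$ give a PBW basis of $U$, then the $X_i$, in the same
order, give a PBW basis of $\Oq$.
\item If the $X_i$ commute pairwise and the $\bar X_i$ generate
$\Cent_U(\bar X_j)$ for some $j$, then the $X_i$ generate
$\Cent_{\Oq}(X_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in F_m$, and in case (ii) let $u$ commute with $X_j$. Its class in
$F_m/F_{m-1}$ is a combination of ordered monomials of length $m$ in the
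$\bar X_i$. Subtracting the same combination in the $X_i$ leaves an element
of $F_{m-1}$. Induction on $m$ proves (ii), and spanning in (i). For
independence in (i), the terms of greatest length in a relation among the
$X_i$ would give a relation among the $\bar X_i$.
\end{proof}

\subsection{The alternating central extension and its fibres}

This subsection is not needed for Theorem~\ref{thm:root}.

\begin{definition}
For $\rho\in\F^\times$, the algebra $\Aq(\rho)$ is generated by four
sequences $(\cW_{-k})$, $(\cW_{k+1})$, $(\cG_{k+1})$, $(\ctG_{k+1})$, indexed
by $k\in\N$, subject to
\begin{gather}
 [\cW_0,\cW_{k+1}]=[\cW_{-k},\cW_1]=(\ctG_{k+1}-\cG_{k+1})/[2]_q,\notag\\
 [\cW_0,\cG_{k+1}]_q=[\ctG_{k+1},\cW_0]_q=\rho(\cW_{-k-1}-\cW_{k+1}),
 \label{eq:A1}\\
 [\cG_{k+1},\cW_1]_q=[\cW_1,\ctG_{k+1}]_q=\rho(\cW_{k+2}-\cW_{-k}),
 \label{eq:A2}\\
 [X_k,X_\ell]=0,\qquad [X_k,Y_\ell]=[X_\ell,Y_k],
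 \label{eq:A3}
\end{gather}
where $(X_k)$ and $(Y_k)$ range over the four sequences. The
\textbf{alternating central extension} of $\Oq$ is $\Aq=\Aq(\rho_0)$.
\end{definition}

Let $\cZ$ be the centre of $\Aq$. Introduce the non-zero scalars
$\ctG_0=\rho_0/(q-q^{-1})$ and $B_{0\delta}=q^{-2}-1$, and the formal series
\[
 \ctG(t)=\sum_{n\geqslant0}\ctG_nt^n,\qquad
 B(t)=\sum_{n\geqslant0}B_{n\delta}t^n,\qquad
 s(t)=\frac{[2]_q\,t}{1+t^2}.
\]
Part (i) below is \cite[Theorems~10.2--10.4]{T21}. Part (ii) is the
factorisation stated in \cite[Section~1]{T22} and proved in
\cite[Section~10]{T22}.

\begin{theorem}[Terwilliger]
\label{thm:Terwilliger}
\leavevmode
\begin{enumerate}
\item The assignment $W_0\mapsto\cW_0$, $W_1\mapsto\cW_1$ embeds $\Oq$ in
$\Aq$, and multiplication $\Oq\otimes\cZ\to\Aq$ is an isomorphism. The
centre $\cZ$ is a polynomial algebra in certain elements
$\cZ^\vee_1,\cZ^\vee_2,\ldots$.
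\item The series $\ctG(s(q^{-1}t))\,B(t)\,\ctG(s(qt))$ is a non-zero scalar
multiple of $1+\sum_{n\geqslant1}\cZ_n^\vee t^n$.
\end{enumerate}
\end{theorem}

The \textbf{central fibre} at an algebra homomorphism $\chi:\cZ\to\F$ is
$\Aq/\langle z-\chi(z)\mid z\in\cZ\rangle$. We identify it with $\Oq$ by (i),
and write $W_{-k},W_{k+1},G_{k+1},\tG_k$ for the images of the calligraphic
elements. These images depend on $\chi$. The \textbf{alternating generators}
of $\Oq$ are obtained when $\chi(\cZ^\vee_n)=0$ for all $n\geqslant1$.

The exchanges $\cW_{-k}\leftrightarrow\cW_{k+1}$ and
$\cG_{k+1}\leftrightarrow\ctG_{k+1}$ define an automorphism $\sigma$ of
$\Aq$, which permutes the fibres. A statement proved for all fibres therefore
remains true after these exchanges.

\section{Root-vector PBW bases}
\label{sec:root}

\subsection{Partial derivatives}

Give $U\otimes U$ the twisted product
\[
 (u\otimes v)(u'\otimes v')=q^{2d(v)d(u')}\,uu'\otimes vv'.
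\]
Lusztig's coproduct \cite[Sections~1.2 and~1.4]{Lusztig} is the algebra
homomorphism $r:U\to U\otimes U$ with $r(x)=x\otimes1+1\otimes x$ and
$r(y)=y\otimes1+1\otimes y$. It exists over any field, because in the free
algebra each $q$-Serre element $S$ satisfies $r(S)=S\otimes1+1\otimes S$, an
identity over $\Z[q,q^{-1}]$.

For $k\in\Z$, let $T_k$ be spanned by the tensors $u\otimes v$ with $v$
homogeneous and $d(v)\leqslant k$. Then $T_kT_\ell\subseteq T_{k+\ell}$.

\begin{lemma}
\label{lem:coproduct}
For $n\in\N$,
\[
 r(a_n)\in1\otimes a_n+T_0,\qquad r(b_n)\in b_n\otimes1+T_{-1},\qquad
 r(c_{n+1})\in T_0.
\]
\end{lemma}

\begin{proof}
Expanding $c_1=q^{-2}yx-xy$ gives
\[
 r(c_1)=c_1\otimes1+1\otimes c_1+(q^{-4}-1)\,x\otimes y
 \ \in\ c_1\otimes1+1\otimes c_1+T_{-1}.
\]
Since $d(c_1)=0$, the element $c_1\otimes1$ commutes with $1\otimes U$, and
$1\otimes c_1$ commutes with $U\otimes1$. The first two assertions now follow
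from \eqref{eq:recursion} by induction on $n$. Finally, modulo $T_0$,
\[
 r(c_{n+1})\equiv q^{-2}(b_n\otimes1)(1\otimes x)-(1\otimes x)(b_n\otimes1)=0.
 \qedhere
\]
\end{proof}

Choose a linear form $\varphi_n$ on $U$ that has $\varphi_n(a_n)=1$ and
vanishes in every degree other than $(n+1,n)$. The \textbf{partial
derivative} with respect to $a_n$ is
\[
 \partial_n=(\mathrm{id}\otimes\varphi_n)\circ r:U\longrightarrow U.
\]
It lowers degrees by $(n+1,n)$. By Lemma~\ref{lem:coproduct}, it sends $a_n$
to $1$ and every other root vector to $0$. Let $V_n$ be the subalgebra
generated by all the root vectors except $a_0,\ldots,a_{n-1}$.

\begin{lemma}
\label{lem:derivative}
\leavevmode
\begin{enumerate}
\item For homogeneous $u,v\in V_n$,
\begin{equation}
\label{eq:Leibniz}
 \partial_n(uv)=u\,\partial_n(v)+q^{2d(v)}\partial_n(u)\,v.
\end{equation}
\item Fix any total order on the root vectors. Let $z$ be a linear
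combination of distinct ordered monomials, with non-zero coefficients, in
which some $a_n$ occurs, and take the least such $n$. Then $z\in V_n$, and
$\partial_nz$ is a non-trivial combination of ordered monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:coproduct}, the degrees of the second tensor factors in
$r(V_n)$ are sums of degrees of charge at most $0$ and of degrees $(m+1,m)$
with $m\geqslant n$. If such a sum equals $(n+1,n)$, then it contains some
$(m+1,m)$, because its charge is positive. Comparing lengths shows that it
has no other non-zero summand. Hence the part of $r(u)r(v)$ that contributes
to $\partial_n(uv)$ is that of $(u\otimes1)r(v)+r(u)(v\otimes1)$. This gives
\eqref{eq:Leibniz}.

(ii) Each monomial of $z$ has the form $ua_n^ev$, where $u,v\in V_n$ are
monomials without $a_n$. By (i), $\partial_n$ annihilates it if $e=0$, and
otherwise
\[
 \partial_n(ua_n^ev)=q^{2d(v)}(1+q^2+\cdots+q^{2e-2})\,ua_n^{e-1}v.
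\]
The scalar is non-zero, and the ordered monomials $ua_n^{e-1}v$ are distinct.
\end{proof}

\subsection{Arbitrary orders}

\begin{theorem}
\label{thm:any-order}
The root vectors give a PBW basis of $U$ in every total order.
\end{theorem}

\begin{proof}
The number of ordered monomials of a given degree is finite and does not
depend on the order. By Theorem~\ref{thm:Damiani}, it therefore suffices to
prove independence. Suppose that there is a non-trivial homogeneous relation
for some order, and choose the order and the relation so that its length is
least. It cannot involve only the $c_n$, since $C$ is a polynomial algebra.
The map $\tau$ turns it into a relation for another total order, so we may
assume that some $a_n$ occurs. Lemma~\ref{lem:derivative}(ii) then gives a
shorter non-trivial relation, a contradiction.
\end{proof}

Theorem~\ref{thm:root} follows by Lemma~\ref{lem:lifting}(i). We record one
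more consequence for the next section.

\begin{corollary}
\label{cor:bimodule}
One has $\sum_na_nC=\sum_nCa_n$.
\end{corollary}

\begin{proof}
Let $z\in b_iC+Cb_i$. By \eqref{eq:Leibniz}, $\partial_nz=0$ for all $n$. So
no $a_n$ occurs in the PBW expansion of $z$ in any order, by
Lemma~\ref{lem:derivative}(ii). Each monomial in the expansion has charge
$-1$, and hence contains exactly one $b_n$. Ordering the $b_n$ first before
and then after the $c_m$, we find that $z$ lies in both $\sum_nb_nC$ and
$\sum_nCb_n$. These spaces are thus equal; now apply $\tau$.
\end{proof}

\section{Alternating PBW bases}
\label{sec:alternating}

From now on, we work in an arbitrary central fibre.

\subsection{Initial forms}

\begin{lemma}
\label{lem:g}
One has $\tG_n\in F_{2n}$. For $n\geqslant1$, its class
$g_n\in F_{2n}/F_{2n-1}$ lies in $\F^\times c_n+\F[c_1,\ldots,c_{n-1}]$.
\end{lemma}

\begin{proof}
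In the fibre, the series in Theorem~\ref{thm:Terwilliger}(ii) has scalar
coefficients. Since $s(t)$ begins with $[2]_qt$, the coefficient of $t^n$,
for $n\geqslant1$, shows that
\[
 \sum_{i+j+k=n}[2]_q^{\,i+k}q^{k-i}\,\tG_iB_{j\delta}\tG_k
 \ \in\ \operatorname{span}\{\tG_iB_{j\delta}\tG_k\mid i+j+k<n\}.
\]
Here $\tG_n$ has the coefficient $[2]_q^n(q^n+q^{-n})B_{0\delta}\tG_0$ and
$B_{n\delta}$ has the coefficient $\tG_0^2$. Both are non-zero, and all other
terms involve only indices below $n$. The lemma follows by induction.
\end{proof}

Thus $g_n$ has degree $(n,n)$, $g_1\in\F^\times c_1$, and
$C=\F[g_1,g_2,\ldots]$. Also $g_0=\rho_0/(q-q^{-1})$. By \eqref{eq:A1},
\eqref{eq:A2} and induction, $W_{-n}$ and $W_{n+1}$ lie in $F_{2n+1}$, and
their classes in length $2n+1$ are
\begin{equation}
\label{eq:w}
 w_n=\rho_0^{-1}[g_n,x]_q\qquad\text{and}\qquad
 \rho_0^{-1}[y,g_n]_q=\tau(w_n)\qquad(n\in\N).
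\end{equation}
The $w_n$ commute pairwise by \eqref{eq:A3}. Put $N=\F[w_0,w_1,\ldots]$.

\begin{lemma}
\label{lem:w}
One has $\sum_nw_nC=\sum_na_nC$ and $\sum_nCw_n=\sum_nCa_n$.
\end{lemma}

\begin{proof}
Relation \eqref{eq:A3} gives $[g_{n+1},x]=[g_1,w_n]$, so \eqref{eq:w} can be
written in the two forms
\[
 \rho_0w_{n+1}=q[g_1,w_n]+(q-q^{-1})xg_{n+1}
 =q^{-1}[g_1,w_n]+(q-q^{-1})g_{n+1}x.
\]
Now $w_0=x=a_0$, the element $g_1$ commutes with $C$, and
$[g_1,a_i]\in\F^\times a_{i+1}$. By induction, the first form gives
$w_n\in\F^\times a_n+\sum_{i<n}a_iC$, and the second gives
$w_n\in\F^\times a_n+\sum_{i<n}Ca_i$. Both triangular systems can be solved
for the $a_n$.
\end{proof}

\subsection{The twelve bases}

\begin{theorem}
\label{thm:blocks}
The blocks $\{w_n\}_{n\in\N}$, $\{g_{n+1}\}_{n\in\N}$ and
$\{\tau(w_n)\}_{n\in\N}$, in any of their six orders, give a PBW basis of
$U$.
\end{theorem}

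\begin{proof}
Let $E$ be the span of the $w_n$. By Lemma~\ref{lem:w} and
Corollary~\ref{cor:bimodule}, $EC=CE$, and this space contains every $a_n$.
It follows that $NC=CN$. Hence $P=NC$ is a subalgebra containing all the
$a_n$ and $c_n$, while $\tau(P)=\tau(N)C=C\tau(N)$ is a subalgebra containing
all the $b_n$. Theorem~\ref{thm:any-order} gives $U=P\,\tau(P)=\tau(P)\,P$.
Since $CC=C$, the space $U$ is the product of $N$, $C$ and $\tau(N)$ in any
order. Each block is commutative, so the ordered monomials span $U$.

The elements $w_n,\tau(w_n),g_n$ have the same degrees as $a_n,b_n,c_n$. In
each degree, the number of ordered monomials is therefore the dimension, and
they form a basis.
\end{proof}

Lemma~\ref{lem:lifting}(i) now proves Theorem~\ref{thm:alternating} for
$H=\tG$, and $\sigma$ gives the case $H=G$.

\begin{proof}[Proof of Corollary~\ref{cor:BB}]
In characteristic different from $2$, the elements $\Delta_n$ of $\Aq$ freely
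generate $\cZ$ \cite[Section~1 and Remark~8.17]{T21}. For $\rho=\rho_0$, the
quotient is thus a central fibre, and Theorem~\ref{thm:alternating} applies.

For general $\rho$, we rescale as in \cite[Section~9]{Zhu}. Whether a family
is a basis is unaffected by extending the field, so we may assume that
$\rho=\kappa^2\rho_0$ with $\kappa\in\F^\times$. Multiplying each generator
$\cW$ by $\kappa$, and each generator $\cG$ or $\ctG$ by $\kappa^2$, defines
an isomorphism $\Aq(\rho)\to\Aq$. By its definition \cite[Lemma~2.1]{BB},
$\Delta_n$ is a combination of terms of the types $\cG$, $\ctG$, $\cW\cW$,
$\rho^{-1}\cG\ctG$ and $\rho^{-1}\ctG\cG$, with coefficients depending only
on $q$. It is therefore sent to $\kappa^2\Delta_n$. This identifies the
quotient with the one for $\rho_0$ and the values $\kappa^{-2}\delta_n$, and
multiplies each ordered monomial by a power of $\kappa$.
\end{proof}

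\section{The alternating centralisers}
\label{sec:centralisers}

The centraliser of a homogeneous element of $U$ is a graded subalgebra, so it
is enough to find its homogeneous elements.

\subsection{The imaginary family}

\begin{proposition}
\label{prop:imaginary}
If $z\in U$ is homogeneous and $c_1z=\mu zc_1$ for some $\mu\in\F^\times$,
then $z\in C$. In particular, $\Cent_U(g_1)=C$.
\end{proposition}

\begin{proof}
We use induction on the length of $z$, and expand $z$ in Damiani's basis.
Suppose that some $a_n$ occurs, and take the least such $n$. By
Lemma~\ref{lem:derivative}, $\partial_nz$ is non-zero and satisfies
$c_1\,\partial_nz=\mu\,\partial_nz\,c_1$. By induction it lies in $C$, and so
$d(z)=1$. If some $b_n$ occurs, the same argument for $\tau(z)$ and
$\mu^{-1}$ gives $d(z)=-1$.

Suppose that $z\notin C$. After applying $\tau$ if necessary, we then have
$d(z)=1$, and no $b_n$ occurs. Thus $z=\sum_{i\leqslant p}a_ih_i$ with
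$h_i\in C$ and $h_p\neq0$. By \eqref{eq:recursion},
\[
 0=c_1z-\mu zc_1\ \in\ \lambda^{-1}a_{p+1}h_p+\sum_{i\leqslant p}a_iC,
\]
which contradicts Theorem~\ref{thm:Damiani}.
\end{proof}

\subsection{The negative family}

Since $V_0=U$, the rule \eqref{eq:Leibniz} for $\partial_0$ holds on all of
$U$. Hence $K=\ker\partial_0$ is a graded subalgebra, and it contains every
root vector except $x$. Theorem~\ref{thm:any-order}, with $x$ last, gives
$U=\sum_eKx^e$. This sum is direct, because
$\partial_0(vx^e)=q^{e-1}[e]_q\,vx^{e-1}$ for $v\in K$ and $e\geqslant1$.

Every non-zero $z\in U$ is therefore uniquely of the form $vx^e+\cdots$,
where $0\neq v\in K$ and the dots stand for an element of $\sum_{i<e}Kx^i$.
We call $e$ the \textbf{$x$-order} of $z$. If $z$ is homogeneous, then so is
$v$. For homogeneous $v\in K$, equation \eqref{eq:Leibniz} shows that
$xv-q^{2d(v)}vx\in K$. Consequently, for homogeneous $u,v\in K$, and using
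\eqref{eq:w},
\begin{equation}
\label{eq:leading}
 (ux^k+\cdots)(vx^e+\cdots)=q^{2kd(v)}uv\,x^{k+e}+\cdots,\qquad
 w_n=(g_n/g_0)\,x+\cdots.
\end{equation}

\begin{proposition}
\label{prop:negative}
One has $\Cent_U(w_1)=N$.
\end{proposition}

\begin{proof}
The algebra $N$ is commutative and contains $w_1$. Conversely, let
$z=vx^e+\cdots$ be a non-zero homogeneous element commuting with $w_1$. The
coefficients of $x^{e+1}$ in $w_1z=zw_1$ give $q^{2d(v)}g_1v=vg_1$. By
Proposition~\ref{prop:imaginary}, $v\in C$, and hence $d(z)=e$. Thus
\begin{equation}
\label{eq:order-charge}
 \text{every non-zero homogeneous element of $\Cent_U(w_1)$ has $x$-order
 equal to its charge.}
\end{equation}

Let $\deg v=(m,m)$ and $k=e+m$. Since $C=\F[g_1,g_2,\ldots]$, we can write
$v$ as a linear combination of products $(g_{n_1}/g_0)\cdots(g_{n_k}/g_0)$
with $n_i\geqslant0$ and $n_1+\cdots+n_k=m$. Let $f\in N$ be the same
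combination of the products $w_{n_1}\cdots w_{n_k}$. By \eqref{eq:leading},
$f=vx^k+\cdots$. The element $zx^m-f$ is homogeneous of charge $k$, lies in
$\sum_{i<k}Kx^i$, and commutes with $w_1$, since $x=w_0\in N$. By
\eqref{eq:order-charge} it is zero. Hence $zx^m\in N$.

By Theorem~\ref{thm:blocks}, with the $w_n$ last, $N$ is a polynomial algebra
and $U$ is a free right $N$-module with a basis containing $1$. So $U/N$ is
torsion-free over $N$, and $z\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centralisers}]
The two equalities follow from Propositions~\ref{prop:imaginary}
and~\ref{prop:negative} by Lemma~\ref{lem:lifting}(ii). Applying $\sigma$
shows that $W^+$ and $G$ generate the centralisers of $W_2$ and $G_1$. Each
of the four subalgebras is thus commutative and is the centraliser of one of
its own elements. It is therefore its own centraliser, and it is a polynomial
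algebra by Theorem~\ref{thm:alternating}.
\end{proof}

\end{document}
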